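\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{conj}[thm]{CONJECTURE}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\mF}{{\mathbb F}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Settled elements in arboreal representations of degree at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boston and Jones conjectured that settled elements are dense in the image of the arboreal representation of a quadratic polynomial, and Cortez and Lukina asked which arboreal representations, in any degree, have this property. We answer this question for almost every polynomial of degree $d\geq 3$ and every base point. The image is densely settled as soon as it contains one settled element, and for odd $d$ this happens exactly when almost every Galois orbit on the boundary of the tree is open. It follows that the image is densely settled at all base points which are not $S$-integers, for an explicit finite set $S$. For a positive proportion of the polynomials of each odd prime degree, it is densely settled at all base points. The results are unconditional, and they do not require the image to have finite index. We deduce them from a criterion which involves only the action of vertex stabilizers on the next two levels of the tree, and we show that there is no such criterion for the binary tree.
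\end{abstract}

\maketitle

\section{Introduction}

The iterated preimages of a point under a polynomial over a number field form a rooted tree, on which the absolute Galois group acts. Guided by the factorization of iterates modulo primes, Boston and Jones \cite{BJ07,BJ09,JB12} proposed that Frobenius elements act on this tree as \emph{settled} automorphisms. They conjectured that for a quadratic polynomial the settled elements are dense in the image of the Galois group. Cortez and Lukina \cite{CL22} posed the same question in every degree.

In this paper we answer that question for almost all polynomials of degree $d\geq 3$ and all base points, in Theorem \ref{thm-every} and Corollary \ref{cor-uncond}. In Theorem \ref{thm-almost} we treat a larger class of polynomials at almost all base points. We do not prove the quadratic conjecture itself. Our method needs $d\geq 3$, and Theorem \ref{thm-binary} shows that this restriction is unavoidable.

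Section \ref{subsec-settled} recalls the problem and what is known about it. Section \ref{subsec-rich} contains our group-theoretic criterion, and Section \ref{subsec-main} contains its arithmetic consequences and some open problems.

\subsection{Settled elements and arboreal representations}\label{subsec-settled}
Let $T$ be the $d$-ary rooted tree, with vertex levels $V_n$, $n\geq 0$. Its boundary $\partial T$ is the space of ends, and it carries the uniform probability measure $\mu$. We write $T_v$ for the subtree formed by $v$ and the vertices above it, and $c(v)$ for the set of the $d$ children of $v$. An automorphism is \emph{minimal} if it is transitive on every level.

\begin{defn}
A cycle $C\subset V_n$ of $g\in\Aut(T)$ is \emph{stable} if on every higher level the vertices above $C$ form a single cycle. The element $g$ is \emph{settled} if the proportion of $V_n$ covered by stable cycles tends to $1$. A closed subgroup of $\Aut(T)$ is \emph{densely settled} if its settled elements are dense in it.
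\end{defn}

Let $K$ be a number field, let $f\in K[x]$ have degree $d$, and let $f^n$ be its $n$-th iterate. The \emph{post-critical set} of $f$ is the union of the forward orbits of its critical values, and $f$ is \emph{post-critically finite (PCF)} if this set is finite. A \emph{base point} is an element $\alpha\in K$ outside the post-critical set. The sets $V_n=f^{-n}(\alpha)$ are then the levels of a $d$-ary tree $T$. We denote by $G(f,\alpha)$ the image of $\Gal(\overline K/K)$ in $\Aut(T)$.

\begin{conj}[Boston and Jones]\label{conj-BJ}
If $K=\mQ$ and $d=2$, then $G(f,\alpha)$ is densely settled.
\end{conj}

\begin{prob}[{\cite[Problem 1.5]{CL22}}]\label{prob-CL}
For a number field $K$ and $d\geq 2$, determine the pairs $(f,\alpha)$ for which $G(f,\alpha)$ is densely settled.
\end{prob}

The results in the literature are of two kinds. The first kind concerns iterated monodromy groups of PCF maps, where $\alpha$ is replaced by a transcendental element. Density was proved for the quadratic Chebyshev polynomial in \cite{BJ09,CL22}, and for quadratic polynomials with a periodic critical point by Ejder and Ko\c{c}ak \cite{EK26}, who also deduce it for infinitely many base points. Ejder \cite{Ejd26} showed that it can fail for quadratic rational functions.

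The second kind rests on the fact that open subgroups of $\Aut(T)$, and of certain other iterated wreath products, are densely settled \cite{BJ07,CL22}. For polynomials which are not PCF, openness has been proved for special families, see for instance \cite{Odo85,Sto92,Sto26,Loo19,Spe18}. The general theorems on openness for cubic polynomials \cite{BT19,JKL19} assume the $abc$ conjecture, Vojta's conjecture and eventual stability.

There is an obvious necessary condition. Following Jones and Levy \cite{JL17}, the pair $(f,\alpha)$ is called \emph{settled} if the open orbits of $G(f,\alpha)$ cover almost all of $\partial T$. This holds whenever $G(f,\alpha)$ contains a settled element. It also holds when $(f,\alpha)$ is \emph{eventually stable}, that is, when the number of irreducible factors of $f^n-\alpha$ over $K$ is bounded \cite[Proposition 2.2]{JL17}.

\subsection{Rich vertices}\label{subsec-rich}
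Except in Theorem \ref{thm-binary} and its proof, we assume from now on that $d\geq 3$. We put
$$\Sigma=A_d \ \text{ if } d\geq 5,\qquad \Sigma=S_d\ \text{ if } d=3,4 .$$

\begin{defn}\label{defn-rich}
Let $|I|\geq 2$. A subgroup of $S_d^{I}$ is \emph{separated} if its projection to each pair of coordinates contains $\Sigma\times\Sigma$. A subgroup $W\leq S_d\wr S_d$ is \emph{rich} if its image in the top group $S_d$ contains $A_d$, and its base $W\cap S_d^{d}$ is separated.

For a group $G$ acting on $T$, a vertex $v$ is \emph{rich} if its stabilizer $G_v$ induces a rich group on the grandchildren of $v$. It is \emph{good} if all vertices of $T_v$ are rich.
\end{defn}

\begin{thm}\label{thm-criterion}
Let $d\geq 3$, and let $G\leq\Aut(T)$ be a closed subgroup such that almost every end passes through a good vertex. If $d$ is odd, then $G$ is densely settled. If $d$ is even, then $G$ is densely settled if and only if it contains a settled element.
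\end{thm}

Such a group may have infinite index in $\Aut(T)$, because the hypothesis allows infinitely many relations among the signs of the permutations induced on deep levels. A stable cycle prescribes infinitely many of these signs. The main step of the proof, Proposition \ref{prop-step}, shows that a cycle whose length has just been doubled is compatible with \emph{every} such relation.

Cortez and Lukina measure a group $G$ by the part of the normalizer of a maximal torus $\overline{\langle a\rangle}$, with $a$ minimal, which lies in $G$. By Theorem \ref{thm-criterion}, for $d\geq3$ and a group with a good root, the torus alone is enough. On the binary tree even the whole normalizer is not enough, however large the local actions are.

\begin{thm}\label{thm-binary}
Let $T$ be the binary tree and let $k\geq 1$. There is a closed subgroup $G\leq\Aut(T)$ with the following properties.
\begin{enumerate}
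\item $G$ contains the normalizer of $\overline{\langle a\rangle}$ for a minimal element $a$.
\item For every vertex $v$, the group $G_v$ induces all automorphisms of the first $k$ levels of $T_v$.
\item $G$ has an open subgroup of index two outside which no element has a stable cycle.
\end{enumerate}
\end{thm}

\subsection{Main results}\label{subsec-main}
A polynomial of degree $d$ is \emph{Morse} if it has $d-1$ distinct critical values. We say that the degree of $f$ \emph{drops by one} at a prime $\fp$ if $f$ has $\fp$-integral coefficients and its reduction has degree $d-1$.

\begin{thm}\label{thm-every}
Let $f\in K[x]$ be a Morse polynomial of degree $d\geq 3$ which is not PCF. Assume that $d$ is prime, or that the degree of $f$ drops by one at some prime. Then for every base point $\alpha$ the following are equivalent:
\begin{enumerate}
\item $G(f,\alpha)$ is densely settled.
\item $G(f,\alpha)$ contains a settled element.
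\end{enumerate}
If $d$ is odd, they are also equivalent to:
\begin{enumerate}
\item[(3)] The pair $(f,\alpha)$ is settled.
\end{enumerate}
\end{thm}

The hypotheses hold for almost all $f\in\mZ[x]$ of degree $d$, ordered by height (Remark \ref{rem-generic}). They also hold for every cubic with two critical points which is not PCF. Let $S_f$ be the finite set of primes which divide $d$, or at which $f$ is not integral, or at which its leading coefficient is not a unit.

\begin{cor}\label{cor-uncond}
Let $f$ be as in Theorem \ref{thm-every}, and let $\alpha$ be a base point. Then $G(f,\alpha)$ is densely settled in each of the following cases.
\begin{enumerate}
\item $\alpha$ is not an $S_f$-integer.
\item $d$ is odd and $(f,\alpha)$ is eventually stable.
\item $d=p$ is prime, and $f$ reduces to $ax^p+b$, with $a\neq 0$, modulo some prime above $p$.
\end{enumerate}
\end{cor}

In the third case there is no condition on $\alpha$. So the analogue of Conjecture \ref{conj-BJ} holds for a positive proportion of the integer polynomials of each odd prime degree. For example, $G(x^3+3x+1,\alpha)$ is densely settled for every $\alpha\in\mQ$.

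If a set of base points of density zero is discarded, the hypotheses on $f$ can be weakened. We order $K$ by the Weil height, and its ring of integers $\cO_K$ by the largest absolute value of a conjugate.

\begin{thm}\label{thm-almost}
Let $f\in K[x]$ have degree $d\geq 3$. Assume either that $f$ is Morse and not PCF, or that $d\geq5$ and the Galois group of $f(x)-t$ over $\overline K(t)$ is $A_d$ or $S_d$. Then $G(f,\alpha)$ is densely settled for all $\alpha$ in a subset of $K$ of density one. If $d$ is odd, the same holds for all $\alpha$ in a subset of $\cO_K$ of density one.
\end{thm}

Besides Conjecture \ref{conj-BJ}, the following questions remain open.

\begin{prob}
Does condition (3) of Theorem \ref{thm-every} imply condition (2) when $d$ is even?
\end{prob}

\begin{prob}
Solve Problem \ref{prob-CL} for $x^p+c$, with $p$ an odd prime. For these polynomials no vertex is rich.
\end{prob}

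The paper is organized as follows. Section \ref{sec-background} contains definitions and two lemmas on finite groups. In Section \ref{sec-layers} we pass from rich vertices to the action on whole levels. Theorem \ref{thm-criterion} is proved in Section \ref{sec-settled}, the arithmetic results in Section \ref{sec-arith}, and Theorem \ref{thm-binary} in Section \ref{sec-binary}.

\section{Definitions and background}\label{sec-background}

\subsection{Forests and layers}
A \emph{forest} $F$ is a disjoint union of finitely many $d$-ary rooted trees. Its level $V_n$ is the union of their $n$-th levels. Let a profinite group $G$ act continuously on $F$, not necessarily faithfully. Rich and good vertices are defined as before, and a rich vertex stays rich when $G$ is enlarged. We write $\St(n)$ for the kernel of the action on $V_n$. The $n$-th \emph{layer} $L_n$ is the image of $\St(n)$ in $\prod_{v\in V_n}\Sym(c(v))\cong S_d^{V_n}$.

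\subsection{Stable ends}\label{subsec-ends}
An end is \emph{stable} for $g$ if one of its vertices lies in a stable cycle. Equivalently, the closure of its $g$-orbit is open \cite[Lemma 6.1]{CL22}. Thus $g$ is settled if and only if almost every end is stable, and we use this as the definition for forests.

For $k\geq1$, the closure of a $g$-orbit is a union of finitely many translates of the closure of a $g^k$-orbit, and any two of these translates are equal or disjoint. Hence $g$ and $g^k$ have the same stable ends, compare \cite[Lemma 6.12]{CL22}.

\subsection{Subgroups of $S_d^I$}
Let $L\leq S_d^I$ be a subgroup all of whose coordinate projections $p_i(L)$ contain $\Sigma$. We say that $i$ and $j$ are \emph{tied} if $i=j$, or if the projection of $L$ to the pair $(i,j)$ does not contain $\Sigma\times\Sigma$. The next lemma is a form of Goursat's lemma.

\begin{lemma}\label{lem-goursat}
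\begin{enumerate}
\item For $d\geq5$, the indices $i$ and $j$ are tied if and only if $p_i$ and $p_j$ have the same kernel. For $d\leq 4$, they are tied if and only if $\operatorname{sgn}\circ p_i=\operatorname{sgn}\circ p_j$ on $L$. In particular, being tied is an equivalence relation.
\item If $L$ is separated, then $[L,L]=A_d^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stated conditions clearly imply that $i$ and $j$ are tied. Conversely, let $i$ and $j$ be tied, and put $N_j=\ker p_j$. After exchanging $i$ and $j$ if necessary, the normal subgroup $p_i(N_j)$ of $p_i(L)$ does not contain $\Sigma$.

If $d\geq5$, this subgroup is trivial. Then $p_i(L)$ is a nonsolvable quotient of $p_j(L)$, which forces $N_i=N_j$. If $d\leq4$, this subgroup lies in $A_d$. Then $\operatorname{sgn}\circ p_i$ is a nontrivial character of $p_j(L)=S_d$, so it equals $\operatorname{sgn}\circ p_j$.

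(2) Fix $i$, and let $j_1,\dots,j_m$ be the other indices. The iterated commutator $[L,N_{j_1},\dots,N_{j_m}]$ lies in $[L,L]$ and is supported at $i$. Its projection at $i$ is $A_d$, because $[\Sigma,\Sigma]=[A_d,\Sigma]=A_d$.
\end{proof}

\begin{lemma}\label{lem-test}
Let $W\leq S_d\wr S_d$ induce $S_d$ on the set of blocks, and let the stabilizer of each block induce $S_d$ on that block. Suppose that some element of the base acts as a transposition on one block and trivially on another. Then $W$ is rich.
\end{lemma}

\begin{proof}
Each projection of the base is a normal subgroup of $S_d$ containing a transposition, so it is $S_d$. Being tied is a $W$-invariant equivalence relation on the blocks, and two of the blocks are not tied. By primitivity no two distinct blocks are tied.
\end{proof}

\section{Layers of groups with rich vertices}\label{sec-layers}

In this section a profinite group $G$ acts continuously on a forest.

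\subsection{From one layer to the next}

\begin{lemma}\label{lem-propagate}
Let $n\geq1$. If all vertices of $V_{n-1}$ are rich and $L_{n-1}\supset A_d^{V_{n-1}}$, then $L_n$ is separated. In particular, if $v$ is good, then all layers of $G_v$ on $T_v$, from level $1$ on, are separated.
\end{lemma}

\begin{proof}
Fix $u\in V_{n-1}$. Let $B$ be the base of the group induced by $G_u$ on the grandchildren of $u$, and let $Z$ be the image of $\St(n)$ in $B$. Then $Z$ is normal in $B$.

Let $v_1,v_2,v_3$ be distinct children of $u$, and choose $\rho\in G$ which acts on $V_n$ as the $3$-cycle $(v_1v_2v_3)$. If $x\in G$ fixes $c(u)$ pointwise, then $x$ and $\rho$ have disjoint supports in $V_n$. So $[\rho,x]\in\St(n)$.

If $d\geq5$, use Lemma \ref{lem-goursat}(2) to choose $x$ whose image in $B$ is nontrivial at $v_1$ only. Then $[\rho,x]$ is nontrivial at exactly two of $v_1,v_2,v_3$. If $d\leq4$, choose $x$ with different signs at $v_1$ and $v_2$. Then $[\rho,x]$ is odd at exactly two of them. After conjugation by a power of $\rho$, the remaining vertex can be any one of the three.

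It follows that each projection of $Z$ is a nontrivial normal subgroup of the corresponding projection of $B$, and that it contains an odd permutation if $d\leq4$. So it contains $\Sigma$. It also follows from Lemma \ref{lem-goursat}(1) that no two siblings are tied in $L_n$.

Suppose that two vertices $v,v'$ with different parents are tied. Some element of $G$ fixes $v'$ and moves $v$ to a sibling of $v$. This sibling is then tied to $v'$, and hence to $v$, a contradiction.

The last assertion follows by induction, using Lemma \ref{lem-goursat}(2).
\end{proof}

\subsection{Equivalent vertices}
Different subtrees may carry the same action. This happens, for instance, when the base point is periodic. We show that it is the only obstacle to independence.

\begin{defn}
Two good vertices $v,v'$, of the same forest or of two forests on which $G$ acts, are \emph{equivalent} if some isomorphism $T_v\to T_{v'}$ commutes with an open subgroup of $G_v\cap G_{v'}$.
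\end{defn}

This is a $G$-invariant equivalence relation.

\begin{lemma}\label{lem-unique}
Let $v$ be a good vertex.
\begin{enumerate}
\item If $H$ is open in $G_v$, then all but finitely many layers of $H$ on $T_v$ are separated.
\item If $u,u'\in T_v$, and an isomorphism $\theta\colon T_u\to T_{u'}$ commutes with an open subgroup $H$ of $G_u\cap G_{u'}$, then $u=u'$ and $\theta$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $H$ in $\Aut(T_v)$ contains a level stabilizer of the image of $G_v$. So (1) follows from Lemma \ref{lem-propagate}.

For (2) we may assume that the level of $u'$ is at least that of $u$. Let $w\in T_u$ have large level. By (1), some $h\in H$ acts on the level of $T_v$ containing $c(\theta w)$ as a $3$-cycle of $c(\theta w)$. Since $h$ commutes with $\theta$, it moves a child of $w$. But $h$ fixes the lower levels of $T_v$, and the other vertices of this level. Hence $\theta w=w$.
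\end{proof}

\begin{prop}\label{prop-indep}
Suppose that all vertices of $F$ are rich, and that no two vertices in different trees of $F$ are equivalent. Then $L_n$ is separated for all large $n$.
\end{prop}

\begin{proof}
Let $H$ be the stabilizer of all the roots. Choose $n_0\geq1$ such that, for $n\geq n_0$, the $n$-th layer of $H$ on each single tree is separated.

Call an $H$-orbit $O\subset V_n$ \emph{high} if $n>n_0$. A high orbit consists of all children of the vertices of an orbit $O^-$, so $|O|\geq d^{n-n_0}$. An automorphism which moves a vertex of $O^-$ moves at least $2d$ vertices of $O$. Therefore:
\begin{equation}\label{eq-siblings}
\parbox{0.8\textwidth}{two distinct vertices of a high orbit $O$ are siblings if and only if both are moved by an element of $H$ acting on $O$ as a $3$-cycle.}
\end{equation}

Let $\overline A$ be the simple quotient of $A_d$. It is $A_d$ for $d\geq5$, and it is cyclic of order $3$ for $d\leq4$. If $O\subset V_n$ is a high orbit in a tree $T'$, then $A_d^O$ is a normal subgroup of the group induced by $H$ on the $(n+1)$-st level of $T'$. Its quotient $M(O)=\overline A^{\,O}$ is a chief factor of $H$. For $d\geq5$ this holds because $H$ permutes the simple factors transitively. For $d\leq4$, the group $M(O)$ is an $\mF_3$-vector space with one coordinate line for each vertex of $O$. The group $H$ permutes these lines transitively, and the layer acts on them by distinct sign characters, so $M(O)$ is irreducible.

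All other chief factors of the groups induced by $H$ on the levels of $T'$ are $2$-groups, or they come from the first $n_0+1$ levels and have bounded order.

\medskip
\emph{Step 1. If $M(O)\cong M(O')$ as groups with an action of $H$, then $O^-\cong (O')^-$ as $H$-sets.}

For $d\geq5$, the set $O$ is the set of simple factors of $M(O)$, and \eqref{eq-siblings} recovers $O^-$ from $O$.

For $d\leq4$, let $Y$ be the group of linear maps of $M(O)$ generated by those $h\in H$ for which $h-1$ has rank at most $2$. Such an $h$ fixes $O^-$ pointwise, since otherwise it moves at least six coordinate lines and $h-1$ has rank at least $3$. So $Y$ preserves the span $M_u$ of the lines indexed by $c(u)$, for each $u\in O^-$.

Let $\rho\in H$ act on the level of $T'$ containing $O$ as a $3$-cycle of siblings. Then $\rho^2-1$ has rank $2$. Moreover, as in the proof of Lemma \ref{lem-propagate}, the commutators of $\rho$ with the layer give the diagonal maps which change the sign of any two of these three lines, and of no other line. Hence the $M_u$ are irreducible and pairwise non-isomorphic $Y$-modules. Thus $O^-$ is the set of irreducible $Y$-submodules of $M(O)$, and it is determined by the $H$-module $M(O)$.

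\medskip
\emph{Step 2. If $O$ has large level, then $M(O)\not\cong M(O')$ for all high orbits $O'$ in the other trees.}

Otherwise Step 1 gives arbitrarily large isomorphic $H$-orbits in two different trees. By \eqref{eq-siblings}, an isomorphism between high orbits induces an isomorphism between their sets of parents. Descend in this way until one of the two orbits has level $n_0$. The other orbit has the same size, so its level is bounded, and only finitely many pairs $(P,P')$ of orbits arise.

For one such pair, the forests above $P$ and $P'$ have $H$-isomorphic truncations of arbitrarily large height. By compactness these forests are $H$-isomorphic. This gives equivalent vertices in different trees, contrary to the hypothesis.

\medskip
\emph{Step 3.} Let $n$ be large, and let $O\subset V_n$ be an orbit in the tree $T'$. Let $N\leq H$ be the kernel of the action on the $(n+1)$-st level of the other trees. By Step 2, the group $H/N$ has no chief factor isomorphic to $M(O)$.

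So the image of $N$ on the $(n+1)$-st level of $T'$ meets $A_d^O$ in a normal subgroup which maps onto $M(O)$. This subgroup is all of $A_d^O$; for $d=4$ one sees this by taking commutators with the Klein four-groups. Hence $L_n\supset A_d^{V_n}$ for all large $n$, and Lemma \ref{lem-propagate} finishes the proof.
\end{proof}

\begin{prop}\label{prop-glue}
Let $G\leq\Aut(T)$ be closed, and suppose that almost every end passes through a good vertex. Then $G$ acts on a finite or infinite sequence of forests $F_1,F_2,\dots$ with the following properties.
\begin{enumerate}
\item $G$ is transitive on each level of each $F_i$, and all vertices of $F_i$ are rich.
\item No two distinct vertices of $\bigsqcup_i F_i$ are equivalent.
\item An element of $G$ is settled on $T$ if and only if it is settled on every $F_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate the $G$-orbits of those good vertices which lie above no other good vertex, and let $E_1,E_2,\dots$ be the forests above these orbits. The group $G$ is transitive on each level of $E_i$.

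Go through the list in order, and discard $E_i$ if one of its vertices is equivalent to a vertex of an earlier forest which has been retained. In that case, by transitivity, the same is true for all vertices of $E_i$ of large level.

Let $E$ be a retained forest. By Lemma \ref{lem-unique}(2), an equivalence class meets each tree of $E$ at most once. Equivalent vertices of $E$ have the same level. Indeed, otherwise there is $k>0$ such that every vertex of large level $n$ is equivalent to a vertex of level $n+k$, and then some class is infinite.

The size of a class in $E$ depends only on the level, and it is bounded and nondecreasing. So it is constant from some level $m$ on. From level $m$ on, two vertices are therefore equivalent only if they correspond under the isomorphism between the subtrees at two equivalent vertices of level $m$. These isomorphisms are unique by Lemma \ref{lem-unique}(2). Hence the classes of level at least $m$ form a forest on which $G$ acts, and each $T_v$ of level at least $m$ maps into it isomorphically and $G_v$-equivariantly.

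Let $F_1,F_2,\dots$ be the forests so obtained. Properties (1) and (2) hold by construction. Almost every end of $T$ passes through a vertex equivalent to a vertex of some $F_i$, and every vertex of $F_i$ is equivalent to a vertex of $T$. For $g\in G$, the isomorphism between two equivalent subtrees commutes with a positive power of $g$. By Section \ref{subsec-ends} it preserves the stable ends of $g$. This proves (3).
\end{proof}

\section{Stable cycles and settled elements}\label{sec-settled}

\subsection{Admissible cycles}
Let $G$ be a closed group of automorphisms of a forest. For a vertex $v$ and $k\geq1$, let $\chi_{v,k}\colon G_v\to\mF_2$ be the parity of the permutation induced on the $d^k$ vertices which lie $k$ levels above $v$. For a finite set $S$ of positive integers put $\chi_{v,S}=\sum_{k\in S}\chi_{v,k}$. Note that $\chi_{v,k}(\rho^{-1}x\rho)=\chi_{\rho v,k}(x)$.

Let $C\subset V_n$ be a cycle of $g$, and let $v\in C$. The cycles of $g$ in $V_{n+k}$ above $C$ correspond to the cycles of $g^{|C|}$ in $V_{n+k}$ above $v$. So their number is congruent to $d+\chi_{v,k}(g^{|C|})$ modulo $2$.

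We call $C$ \emph{admissible} if this number is odd for all $k\geq1$, that is, if $\chi_{v,k}(g^{|C|})=d+1$ for all $k\geq1$.

For $h\in\St(n)$, the element $(gh)^{|C|}$ is the product of $g^{|C|}$ and the conjugates $g^{-j}hg^j$, $0\leq j<|C|$. Therefore
\begin{equation}\label{eq-return}
\chi_{v,k}\big((gh)^{|C|}\big)=\chi_{v,k}\big(g^{|C|}\big)+\sum_{u\in C}\chi_{u,k}(h).
\end{equation}
Let $D_n$ be the closure of $[\St(n),\St(n)]$. By \eqref{eq-return}, multiplying $g$ by an element of $D_n$ does not change the parity of the number of cycles, on any level, above any cycle of level at most $n$.

\subsection{Doubling a cycle}

\begin{prop}\label{prop-step}
Suppose that $L_n$ is separated. If $d$ is even, suppose also that each $w\in V_n$ is fixed by an element of $G$ which is minimal on $T_w$. Then for every $g\in G$ there is $h\in D_n$ such that the following holds for every cycle $C\subset V_n$ of $g$.
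\begin{enumerate}
\item If $g$ has an odd number of cycles in $V_{n+1}$ above $C$, then $gh$ has exactly one.
\item Otherwise $gh$ has an admissible cycle of length $2|C|$ in $V_{n+1}$ above $C$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. The action on $V_{n+1}$.} Choose a vertex $w$ in each cycle $C$. By Lemma \ref{lem-goursat}(2), the image of $D_n$ in $L_n$ is $A_d^{V_n}$. Multiplying $g$ by an element of $D_n$ whose image is supported on the chosen vertices, we can make $g^{|C|}$ act on $c(w)$ as any permutation of the same parity, independently for all $C$.

In case (1) we make it a $d$-cycle. In case (2) we make it a transposition if $d$ is odd, and a product of two disjoint transpositions if $d$ is even.

Let $C_1,\dots,C_r$ be the cycles in case (2). Let $w_i\in C_i$ be the chosen vertices, and put $y_i=g^{|C_i|}$. Choose $v_i\in c(w_i)$ which is moved by $y_i$, and let $C_i'$ be the cycle of $g$ through $v_i$. It has length $2|C_i|$, and it meets $c(w_i)$ in two vertices.

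\medskip
\emph{Step 2. Duality.} Put $E=D_n\cap\St(n+1)$. By \eqref{eq-return}, it remains to find $h\in E$ with
$$\sum_{u\in C_i'}\chi_{u,k}(h)=\chi_{v_i,k}(y_i^2)+d+1\qquad\text{for all } 1\leq i\leq r,\ k\geq1 .$$
The left-hand sides define a continuous homomorphism from $E$ to a product of copies of $\mF_2$. Its image is closed, so it is cut out by linear relations with finitely many terms.

Thus let $S_1,\dots,S_r$ be finite sets such that the character
$$\lambda=\sum_{i=1}^r\sum_{u\in C_i'}\chi_{u,S_i}$$
of $\St(n+1)$ vanishes on $E$. It suffices to prove that, for each $i$,
\begin{equation}\label{eq-goal}
\chi_{v_i,S_i}(y_i^2)=|S_i|\,(d+1)\quad\text{in }\mF_2 .
\end{equation}
Fix $i$, and drop the index from $w_i,v_i,y_i,S_i$. Let $J\leq G_w$ be the pointwise stabilizer of $c(w)$.

\medskip
\emph{Step 3. For $x\in J$, the value $\chi_{u,S}(x)$ does not depend on $u\in c(w)$.}

Let $\rho\in\St(n)$ act on $V_{n+1}$ as an even permutation of $c(w)$, fixing all other vertices. Every even permutation occurs.

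First let $x\in\St(n+1)$. Then $[\rho,x]\in E$, so $\lambda(\rho^{-1}x\rho)=\lambda(x)$. In this equation all terms outside $c(w)$ cancel. What remains says that the sum of $\chi_{u,S}(x)$ over the pair $C_i'\cap c(w)$ equals the sum over its image under $\rho$. Since $A_d$ is transitive on unordered pairs, the sum $\chi_{u,S}(x)+\chi_{u',S}(x)$ is the same for all pairs $u\neq u'$ in $c(w)$. Among three elements of $\mF_2$ two are equal, so this sum is zero.

Now let $x\in J$ be arbitrary, and let $\rho$ act as a $3$-cycle. Then $x^{-1}\rho^{-1}x\rho\in\St(n+1)$. By the previous paragraph, $\chi_{\rho u,S}(x)+\chi_{u,S}(x)$ does not depend on $u\in c(w)$. Summing over the three vertices moved by $\rho$ shows that this constant is zero. The $3$-cycles generate a transitive group, and the claim follows.

\medskip
\emph{Step 4. Proof of \eqref{eq-goal}.} Let $\pi$ be the representation of $G_w$ induced from the character $(-1)^{\chi_{v,S}}$ of $G_v$. It acts by signed permutation matrices indexed by $c(w)$. An element $x$ which fixes $u$ acts on the line of $u$ by $(-1)^{\chi_{u,S}(x)}$. By Step 3 we have $\pi(J)\subset\{\pm1\}$.

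In particular, if $t\in G_w$ acts on $c(w)$ as an involution, then $\pi(t)^2$ is a scalar. If this involution has a fixed point, then $\pi(t)^2=1$, as one sees on the fixed line. We must show that $\pi(y)^2=(-1)^{|S|(d+1)}$.

If $d$ is odd, then $y$ acts as a transposition and has a fixed point. So $\pi(y)^2=1$, as required.

Let $d$ be even, and let $a\in G_w$ be minimal on $T_w$. Then $a^d$ is minimal on $T_u$ for each $u\in c(w)$. Hence $b=a^{d/2}$ satisfies $\pi(b)^2=(-1)^{|S|}$, and it suffices to show that $\pi(y)^2=\pi(b)^2$.

For $d=4$, both $y$ and $b$ act on $c(w)$ as products of two disjoint transpositions. So they are conjugate in $G_w/J$, and we are done.

For $d\geq6$, the element $y$ has a fixed point, so $\pi(y)^2=1$. The group $G_w/J$ contains $A_d$ and a $d$-cycle, so it is $S_d$. Write $b\equiv t_1\cdots t_{d/2}$ modulo $J$, where the $t_j$ act as disjoint transpositions. Each $t_j$ and each product $t_jt_k$ has a fixed point in $c(w)$. Hence the matrices $\pi(t_j)$ are commuting involutions, and $\pi(b)^2=1$.
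\end{proof}

\subsection{Proof of Theorem \ref{thm-criterion}}
As in \cite[Lemma 6.8]{CL22}, the settled element is built one level at a time. If $d$ is even we assume that $G$ contains a settled element, since the other implication is trivial.

Let $g\in G$, and let $U$ be an open normal subgroup of $G$. We shall find a settled element in $gU$. Take the forests $F_i$ of Proposition \ref{prop-glue}. Let $F^{(k)}$ be the disjoint union of the $F_i$ with $i\leq k$, and let $G^{(k)}$ be the image of $G$ in its automorphism group. Choose $n_1<n_2<\cdots$ such that the following hold for all $n\geq n_k$.
\begin{itemize}
\item The $n$-th layer of $G^{(k)}$ is separated. This is possible by Proposition \ref{prop-indep}.
\item The image of $U$ in $G^{(k)}$ contains the stabilizer of level $n$.
\item If $d$ is even, each vertex $w$ of level $n$ in $F^{(k)}$ is fixed by an element which is minimal on $T_w$. This is possible because the given settled element has a stable cycle in each $F_i$, and $G$ is transitive on the levels of $F_i$.
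\end{itemize}

Put $g_{n_1}=g$. For $n_k\leq n<n_{k+1}$, apply Proposition \ref{prop-step} to $G^{(k)}$, the level $n$ and the image of $g_n$. Lift the resulting element to $h_n\in U$, and put $g_{n+1}=g_nh_n$. Let $g_\infty\in gU$ be a limit point of the sequence $(g_n)$.

Fix $i$, and consider the action on $F_i$. There the sequence converges to $g_\infty$, and $g_n^{-1}g_\infty$ acts as an element of $D_n$ for all $n\geq n_i$. So $g_n$ and $g_\infty$ have the same cycles on level $n$, and the same parities of the numbers of cycles above them.

Let $C$ be a cycle of $g_\infty$ of level $n\geq n_i$. If $C$ is admissible, then by Proposition \ref{prop-step}(1) exactly one cycle of level $n+1$ lies above it, and this cycle is again admissible. By induction $C$ is stable.

If $C$ is not admissible, let $n+k$ be the first level with an even number of cycles above $C$. By part (1) of the proposition, there is a single cycle above $C$ on level $n+k-1$. By part (2), a proportion $2/d$ of the vertices of level $n+k$ above $C$ form an admissible cycle, which is stable. In both cases, at least a proportion $2/d$ of the ends above $C$ are stable.

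Let $Z_n$ be the set of ends of $F_i$ whose vertex of level $n$ is not in a stable cycle of $g_\infty$. These sets decrease to the set $Z$ of ends which are not stable. We have shown that $\mu(Z)\leq(1-2/d)\mu(Z_n)$ for all $n\geq n_i$, where $\mu$ is the uniform measure on the ends of $F_i$. Letting $n\to\infty$ gives $\mu(Z)=0$.

So $g_\infty$ is settled on every $F_i$, and by Proposition \ref{prop-glue}(3) it is settled on $T$. \qed

\section{Arboreal representations with densely settled image}\label{sec-arith}

If $f$ is Morse and not PCF, then some critical value has an infinite orbit. Let $b$ be the last critical value in that orbit, and put $b_1=f(b)$. Then $b_1$ has an infinite orbit and is not a critical value. We keep this notation throughout the section.

\subsection{Every base point}
The use of integral or rational points on curves to produce ramification is standard, see \cite{Jon08}. The role of transpositions in prime degree is pointed out in \cite{BT19}.

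\begin{prop}\label{prop-deep}
Let $f$ be as in Theorem \ref{thm-every}, and suppose that $G(f,\alpha)$ is transitive on every level. Then all vertices of large level are rich.
\end{prop}

\begin{proof}
By transitivity, all vertices of a given level have the same local properties. Call the group induced by $G_\beta$ on $c(\beta)$ the \emph{local group} at $\beta$. It is transitive.

\medskip
\emph{Step 1. For large $n$ there are $\beta\in V_n$ and an element of $G_\beta$ which fixes $c(\beta)$ pointwise, acts as a transposition above one child, and acts trivially on the children of another.}

Let $K_1$ be obtained from $K$ by adjoining the critical points of $f$. Let $S$ be a finite set of primes of $K_1$, containing those above $2$ and $S_f$, with the following properties. The ring of $S$-integers is principal and contains $\alpha$, and $b_1$ and the critical values remain pairwise distinct modulo all primes outside $S$.

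For all large $n$, the nonzero $S$-integer $f^n(b_1)-\alpha$ has odd valuation at some prime $\fp\notin S$. Indeed, otherwise it has the form $\delta y^2$, with $\delta$ in a fixed finite set, for infinitely many $n$. The distinct values $x=f^{n-2}(b_1)$ then give infinitely many $K_1$-points on one of the curves $\delta y^2=f^2(x)-\alpha$. These curves have genus at least $4$, which contradicts Faltings' theorem \cite{Fal83}.

Let $E$ be the maximal unramified extension of the completion of $K_1$ at $\fp$. Some monic irreducible factor of $f^n(x)-\alpha$ over $E$ has odd valuation at $x=b_1$. Let $\beta$ be a root of this factor. The extension $E(\beta)/E$ is totally ramified, so $\beta-b_1$ has odd positive valuation in $E(\beta)$.

The polynomial $f(x)-\beta$ is separable modulo $\fp$, so it splits over $E(\beta)$. Its $d$ roots have distinct residues. One of them is therefore congruent to no critical value, and the children of that root lie in $E(\beta)$.

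Another root $\beta'$ is congruent to $b$. Since $f'(b)$ is a unit, $\beta'-b$ has the same odd valuation as $\beta-b_1$. Modulo $\fp$, the polynomial $f(x)-\beta'$ has $d-2$ simple roots and one double root, at the critical point $\gamma$ with $f(\gamma)=b$. The simple roots lift to $E(\beta)$. The other two roots $x$ satisfy $(x-\gamma)^2=(\beta'-b)\cdot(\text{unit})$, so they do not lie in $E(\beta)$. An automorphism over $E(\beta)$ which exchanges them gives the required element.

\medskip
\emph{Step 2. The local groups of large level are primitive.}

This is clear if $d$ is prime. Otherwise let $\nu$ be an extension to $\overline K$ of the valuation at a prime where the degree drops by one. Let $\kappa>0$ be the valuation of the leading coefficient. The Newton polygon of $f(x)-\beta$ gives the following.
\begin{itemize}
\item If $\nu(\beta)\geq0$, then some root has valuation $-\kappa$.
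\item If $\nu(\beta)=-s$ with $s\geq\kappa(d-1)$, then all roots have valuation $-(s+\kappa)/d$, which is at least $-s/(d-1)$.
\item If $\nu(\beta)=-s$ with $0<s<\kappa(d-1)$, then one root has valuation $-\kappa$, and $d-1$ roots have valuation $-s/(d-1)$.
\end{itemize}
So there is an end $(\beta_n)$ such that, for large $n$, the third case holds and $\nu(\beta_{n+1})=\nu(\beta_n)/(d-1)$. Over the completion of $K(\beta_n)$, the polynomial $f(x)-\beta_n$ is then the product of a linear factor and a factor of degree $d-1$ which vanishes at $\beta_{n+1}$.

Let $-m_n$ be the normalized valuation of $\beta_n$ in $K(\beta_n)$. Let $e_n\leq d-1$ be the ramification index of $K(\beta_{n+1})/K(\beta_n)$. Then $m_{n+1}=m_ne_n/(d-1)$. The positive integers $m_n$ are nonincreasing, so $e_n=d-1$ for large $n$. The factor of degree $d-1$ is then irreducible, and the local group at $\beta_n$ is doubly transitive.

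\medskip
By Steps 1 and 2, the local groups of large level are primitive and contain a transposition. So they equal $S_d$. Now apply Step 1 and Lemma \ref{lem-test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-every}]
Clearly (1) implies (2), and (2) implies (3). Assume (3), and put $G=G(f,\alpha)$. Almost every end passes through a vertex $v$ such that $G_v$ is transitive on all levels of $T_v$. Proposition \ref{prop-deep}, applied over $K(v)$ with base point $v$, shows that all vertices of $T_v$ of large level are good. So the hypothesis of Theorem \ref{thm-criterion} holds. That theorem gives (1) if $d$ is odd, and it gives (1) under assumption (2) if $d$ is even.
\end{proof}

\begin{lemma}\label{lem-pole}
Let $f$ be any polynomial of degree $d$, and let $\alpha$ be a base point which is not an $S_f$-integer. Then $G(f,\alpha)$ contains a settled element.
\end{lemma}

\begin{proof}
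Let $\alpha$ have valuation $-m<0$ at a prime $\fp\notin S_f$, and let $a_d$ be the leading coefficient of $f$. Let $\beta$ have negative valuation, and let $a_d\lambda^d=\beta$. Then $(f(\lambda u)-\beta)/\beta$ reduces to the separable polynomial $u^d-1$. By induction all vertices are tamely ramified at $\fp$, so inertia acts through the closure of a cyclic group $\langle\tau\rangle$.

The vertices of $V_n$ have valuation $-m/d^n$. So their $\tau$-orbits have at least $d^n/m$ elements, and $\tau$ has at most $m$ cycles on each level. The number of cycles is nondecreasing, hence eventually constant, and from then on all cycles are stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-uncond}]
Case (1) follows from Lemma \ref{lem-pole}. In case (2) the pair $(f,\alpha)$ is settled.

In case (3) we use \cite[Theorem 1.3]{JL17}. It implies that a polynomial of degree $p$ over a number field, with reduction $ax^p+b$, $a\neq0$, at a prime above $p$, is eventually stable at every point which is not periodic. At most one end of $T$ consists of periodic points. Every other end passes through a vertex $v$ such that $(f,v)$ is eventually stable over $K(v)$, and so it has an open orbit. Hence $(f,\alpha)$ is settled.

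In all three cases Theorem \ref{thm-every} applies.
\end{proof}

\begin{remark}\label{rem-generic}
{\rm
Almost all $f=a_dx^d+\dots+a_0\in\mZ[x]$ are Morse. For almost all of them there is a prime $p\nmid d(d-1)$ which divides $a_d$ but not $a_{d-1}$, and the degree drops by one at $p$. Such an $f$ is not PCF. Indeed, if $\kappa=v_p(a_d)$, then $f$ has a critical point of valuation $-\kappa$. Its image has valuation $-\kappa(d-1)$, and the valuations along its orbit tend to $-\infty$.

The polynomial $x^3+3x+1$ has the critical values $1\pm2i$. Their orbits tend to infinity in $\mathbb C$. Modulo $3$ these orbits stay outside $\mF_3$, so they contain no rational number.
}
\end{remark}

\subsection{Almost every base point}
Let $\Gamma\leq S_d\wr S_d$ be the Galois group of $f^2(x)-t$ over $\overline K(t)$. For $d\geq5$ the next lemma is a special case of the results of K\"onig, Neftin and Rosenberg \cite{KNR24}. We include a short proof.

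\begin{lemma}\label{lem-geom}
Under the hypotheses of Theorem \ref{thm-almost}, the group $\Gamma$ is rich.
\end{lemma}

\begin{proof}
The top group of $\Gamma$, and the group induced on a block by its stabilizer, are both the Galois group $\Gamma_1$ of $f(x)-t$ over $\overline K(t)$.

If $f$ is Morse and not PCF, then $\Gamma_1$ is transitive and generated by transpositions, so $\Gamma_1=S_d$. A generator of inertia at $t=b_1$ lies in the base. It acts as a transposition on the blocks which correspond to critical values in $f^{-1}(b_1)$, and trivially on the others. Blocks of both kinds occur, so Lemma \ref{lem-test} applies.

Now let $d\geq5$ and $\Gamma_1\supset A_d$. Inertia at infinity gives a $d^2$-cycle $a\in\Gamma$, and $a^d$ acts as a $d$-cycle on each block. So each projection of the base $B$ contains $A_d$.

If two distinct blocks are tied, then by primitivity all blocks are tied, and $B$ is isomorphic to $A_d$ or $S_d$. Conjugation by $a$ is then an automorphism $\theta$ of $B$, such that $\theta^d$ is conjugation by a $d$-cycle. For $d\neq6$ this is impossible, because $\Aut(B)=S_d$ and a $d$-cycle generates its own centralizer. For $d=6$ it is impossible because $\Aut(B)$ has no element of order $9$.
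\end{proof}

Let $K'/K$ be a finite extension over which $f^2(x)-t$ has Galois group $\Gamma$. Its splitting field defines a geometrically connected $\Gamma$-torsor over the complement $X$ of the critical values of $f^2$ in the affine line. Outside finitely many primes of $K'$, this torsor has good reduction with geometrically connected fibres.

For $w\in X(\overline K)$, let $\Gamma_w\leq\Gamma$ be the Galois group of $f^2(x)-w$ over $K'(w)$. It is defined up to conjugacy.

\begin{lemma}\label{lem-preperiodic}
For each conjugacy class $\cC$ of $\Gamma$ there is a preperiodic point $w\in X(\overline K)$ of $f$, with no critical point in its forward orbit, such that $\Gamma_w$ meets $\cC$.
\end{lemma}

\begin{proof}
Choose a prime of $K'$ which is unramified over $\mQ$, has residue characteristic $\ell>d+1$, and at which $f$ and the torsor have good reduction. Let $k_0$ be a finite extension of its residue field which contains the critical points of the reduction of $f$. Let $k_1/k_0$ have large prime degree, in particular degree greater than $d$.

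By the Chebotarev theorem for function fields \cite[Chapter 6]{FJ08}, there is $\bar w\in X(k_1)$, with $\bar w\notin k_0$, whose Frobenius class over $k_1$ is $\cC$. If $x\in k_1\setminus k_0$, then $f(x)\notin k_0$, because $x$ has degree greater than $d$ over $k_0$. So the orbit of $\bar w$ contains no critical point. Let $\bar z=f^j(\bar w)$ be a periodic point of this orbit, and let $P$ be an iterate of $f$ which fixes $\bar z$.

Let $E$ be the unramified extension of the completion with residue field $k_1$. We claim that $\bar z$ lifts to a periodic point $z$ in a totally ramified extension $E'$ of $E$, possibly $E$ itself. After a translation we may assume that $\bar z=0$. Then $P(x)=c_0+c_1x+c_2x^2+\cdots$ with $\ell\mid c_0$. If $c_1\not\equiv1$ modulo $\ell$, the claim is Hensel's lemma.

Otherwise we argue as in Lubin's proof of Sen's theorem \cite{Lub95}. Put $\Delta(x,y)=(P(x)-P(y))/(x-y)$, and consider the polynomial
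$$\Phi(x)=\frac{P^\ell(x)-x}{P(x)-x}=\sum_{m=0}^{\ell-1}\ \prod_{i=0}^{m-1}\Delta\big(P^i(x),P^{i+1}(x)\big).$$
It has integral coefficients and unit leading coefficient. Modulo $\ell^2$ we have $P^i(0)\equiv ic_0$, so the $i$-th factor at $x=0$ is congruent to $c_1+(2i+1)c_0c_2$. Since $\ell\geq5$,
$$\Phi(0)\equiv\sum_{m=0}^{\ell-1}\big(1+m(c_1-1)+m^2c_0c_2\big)\equiv\ell \pmod{\ell^2}.$$
As $\ell$ is a uniformizer of $E$, the Newton polygon shows that $\Phi$ has an Eisenstein factor. A root $z$ of this factor proves the claim.

By Hensel's lemma there is $w\in E'$ which reduces to $\bar w$ and satisfies $f^j(w)=z$. This point is preperiodic, and its orbit contains no critical point. Since $E'$ has residue field $k_1$, the Galois group of $f^2(x)-w$ over $E'$ is generated by an element of $\cC$. It is a subgroup of $\Gamma_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-almost}]
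We use the following sieve. Take a set of primes $\fp$ of $K$ with $\sum1/N\fp=\infty$, and for each of them a point $\xi_\fp$ of the projective line over the residue field. Then almost all $\alpha\in K$ reduce to $\xi_\fp$ for at least one $\fp$. Indeed, the reductions modulo finitely many primes are equidistributed \cite{Pey95}, and $\prod(1-1/(N\fp+1))=0$. If all $\xi_\fp$ are finite, the same holds in $\cO_K$, by counting lattice points.

For each class $\cC$ choose $w=w_\cC$ as in Lemma \ref{lem-preperiodic}. Let $Q_\cC$ be the set of primes $\fq$ of $K'(w)$, of degree one over $\mQ$, whose Frobenius elements in $\Gamma_w$ lie in $\cC$. By the Chebotarev theorem $\sum_{\fq\in Q_\cC}1/N\fq=\infty$.

The orbit of $w$ is finite and contains no critical point. After removing finitely many primes from $Q_\cC$, we may therefore assume that $f$, the torsor and the point $w\in X$ have good reduction at each $\fq\in Q_\cC$, and that $f'$ is a unit at $\fq$ on the whole orbit of $w$.

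There are finitely many pairs $(\cC,\xi)$ with $\xi$ in the orbit of $w_\cC$. By the sieve, almost all $\alpha$, in $K$ or in $\cO_K$, have the following property: for each such pair, $\alpha\equiv\xi$ modulo some $\fq\in Q_\cC$. Fix such an $\alpha$.

Given $n\geq0$ and $\cC$, take $\xi=f^n(w_\cC)$. By Hensel's lemma, the equation $f^n(x)=\alpha$ has a root $\beta\equiv w_\cC$ in the completion at $\fq$. Then $\beta\in X(\overline K)$, and $\Gamma_\beta$ meets $\cC$.

We show by induction that $f^n(x)-\alpha$ is irreducible over $K'$, and that $\Gamma_\beta=\Gamma$ for all its roots $\beta$. Irreducibility is trivial for $n=0$. If it holds for $n$, then the roots are conjugate over $K'$, so each $\Gamma_\beta$ meets every conjugacy class of $\Gamma$. By Jordan's theorem $\Gamma_\beta=\Gamma$. In particular $f(x)-\beta$ is irreducible over $K'(\beta)$, which gives irreducibility for $n+1$.

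Thus $\alpha$ is a base point, and by Lemma \ref{lem-geom} every vertex is rich. For odd $d$, Theorem \ref{thm-criterion} finishes the proof. For even $d$ we also apply the sieve with $\xi_\fp=\infty$ for all $\fp\notin S_f$. It shows that almost all $\alpha\in K$ are not $S_f$-integers, and Lemma \ref{lem-pole} provides the settled element required by Theorem \ref{thm-criterion}.
\end{proof}

\section{The binary tree}\label{sec-binary}

We prove Theorem \ref{thm-binary}. The obstruction is a derivative in the sense of Fox \cite{Fox53}.

Identify $\partial T$ with $\mZ_2$, and label the vertices by binary digits. An automorphism $g$ is given by arbitrary labels $g_u\in\mF_2$, which record whether it changes the digit that follows the vertex $u$. For $v\in V_n$ and $N\geq n$, let $s_N(g,v)$ be the sum of the labels $g_u$ over $u\in V_N\cap T_v$. Then
\begin{equation}\label{eq-cocycle}
s_N(gh,v)=s_N(g,hv)+s_N(h,v).
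\end{equation}
A cycle doubles at the next level exactly when its labels have sum $1$. So a stable cycle $C\subset V_n$ satisfies $\sum_{v\in C}s_N(g,v)=1$ for all $N\geq n$.

\subsection{The group}
Choose pairwise disjoint sets $I_n$, $n\geq0$, where $I_n$ consists of $2^n+1$ integers greater than $n+k$. Write $I_n=\{N_n\}\cup\{N(w):w\in V_n\}$.

Let $\cA$ be the set of those $g$ for which, for all $n$ and all $v\in V_n$, the value $s_N(g,v)$ is the same for all $N\in I_n$. By \eqref{eq-cocycle}, this is a closed subgroup.

Let $x$ be an automorphism which has, for each vertex $w$, exactly one nonzero label on level $N(w)$, located above $w$, and which has no other nonzero labels. Let $G$ be the closed group generated by $\cA$ and $x$.

\subsection{Proof of Theorem \ref{thm-binary}}
(1) Let $a$ be the map $z\mapsto z+1$. The normalizer of $\overline{\langle a\rangle}$ consists of the maps $z\mapsto mz+b$ with $m\in\mZ_2^\times$, see \cite[Theorem 8.1]{CL22}. The map which such an element induces from $T_v$ to its image is again affine.

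An affine map $z\mapsto mz+b'$ has parity $b'+(m-1)/2$ on $\mZ/2^j\mZ$ for all $j\geq2$, as one checks on the generators $z+1$, $-z$ and $5z$. So for these maps $s_N(g,v)$ does not depend on $N>n$, and the normalizer lies in $\cA$.

(2) Let $v\in V_n$, and prescribe labels on the levels $n,\dots,n+k-1$ of $T_v$. These levels can belong to $I_m$ only for $m<n$. For each such level $N\in I_m$, let $u\in V_m$ be the vertex below $v$. If necessary, add one label on level $N$ in $T_u\setminus T_v$, so that $s_N(\cdot,u)=0$. Set all other labels to zero. The resulting element fixes $v$ and lies in $\cA$.

(3) For $v,w\in V_n$ put $\delta_w(g,v)=s_{N(w)}(g,v)+s_{N_n}(g,v)$. This function satisfies \eqref{eq-cocycle} and vanishes for $g\in\cA$. Moreover, $\delta_w(x,v)=1$ if and only if $v=w$. For $n=0$ it is a continuous homomorphism $\delta\colon G\to\mF_2$ with $\delta(x)=1$.

Let $\delta(g)=1$, and let $C\subset V_n$ be a cycle of $g$. We claim that $\sum_{v\in C}\delta_w(g,v)=1$ for some $w\in V_n$. This implies that $C$ is not stable.

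The claim involves only finitely many levels. So we may assume that $g$ is a finite product of elements of $\cA$ and copies of $x$. The number $r$ of copies of $x$ is odd. Let $h_j$ be the part of the product to the right of the $j$-th copy. By \eqref{eq-cocycle}, the function $w\mapsto\sum_{v\in C}\delta_w(g,v)$ is the element
$$(h_1+\dots+h_r)\,\mathbf 1_C\in\mF_2[V_n],$$
where $\mathbf 1_C$ is the indicator function of $C$.

The group induced by $G$ on $V_n$ is a $2$-group, so its group algebra over $\mF_2$ is a local ring. The element $h_1+\dots+h_r$ has augmentation $1$, so it is invertible. Hence the function above is nonzero, and the claim follows. \qed

\end{document}
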